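# Flow induced ultrasound scattering: what a single finite width beam determines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound scattering by a steady axisymmetric vortex is analyzed with the full linearized Euler equations. We prove that one beam of arbitrary width, at one frequency, recorded on an arbitrarily short receiver at any distance, determines the velocity and vorticity in the whole vortex, including the part outside the geometrical beam. No Born, far field or small Mach number approximation is made, and no flow model is used for extrapolation. The flow may have any subsonic speed, vorticity jumps, counter-rotating rings and critical layers. For vortices with one sense of rotation, the error caused by noise is bounded by an inverse power of the logarithm of the noise level. An example shows that a logarithmic law cannot be avoided. The main step is a comparison inequality for two vortices, which remains valid up to the circles where the fluid is at rest.

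## I. Introduction

A sound wave that crosses a vortex carries away information about it without disturbing it. For weak scattering of an unbounded plane wave, the far field is proportional to the Fourier transform of the vorticity [1,2]. A laboratory beam, however, is often narrower than the flow, the receiver is short and close, and the phase shift need not be small. The question addressed here is whether such a measurement still determines the flow.

Seifer and Steinberg [3] studied this question for a single axisymmetric vortex. Within the Born approximation they described the emitter by a beam function, carried the signal to the far field by a Huygens construction, and obtained structure functions that agreed with particle image velocimetry. They concluded that a beam narrower than the flow must be supplemented by a constraint on the velocity outside it. They supplied this constraint by extrapolating with a two-parameter vortex model. Other experiments rely on geometrical acoustics [4] or estimate the size and circulation of a vortex [5]. Partial waves have been used to go beyond the Born approximation in the direct problem, at small Mach number [6].

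The uniqueness theorems known to us at a fixed frequency concern scalar model equations. Agaltsov, Novikov and Liu [7] treat a Helmholtz equation with a term of first order in the velocity. They need no symmetry, but use the response to all boundary excitations. For radial Schrödinger operators, Ramm [8] showed with complex angular momentum [9] that the phase shifts on a set of orders with $\sum 1/n=\infty$ suffice. Daudé and Nicoleau [10] obtained local versions. The closest result is that of Gobin [11], who treats a radial magnetic field outside an obstacle, the quantum analogue of a vortex. For the Euler equations themselves, Uhlmann, Yi and Zhai [12] determine a rotational flow from the nonlinear response to all small time dependent forces near a particle path.

We keep the linearized Euler equations exact and use a single beam. Three features then separate the problem from the Schrödinger case. The unknown flow enters the leading coefficients, co-rotating partial waves meet critical layers, and the limit of high angular momentum is not uniform where the flow stops, in particular at its edge. We borrow the Müntz condition from [8], the use of a Laplace representation from Simon [13], and the comparison of two media through an integral identity from Alessandrini [14]. The relation between logarithmic stability and moment problems is known for radial potentials [15], and our instability example is in the spirit of Mandache [16]. The new step is to show that the non-uniform part of the comparison is a strict contraction, provided the vorticity on the circles of rest does not exceed the sound frequency. The work is entirely theoretical.

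## II. Set-up and measured quantities

### A. Hydrodynamic set-up

The fluid is two-dimensional, inviscid and barotropic, with a known smooth equation of state. It rotates about a known axis with azimuthal velocity $r\Omega(r)$ and vorticity $\zeta=2\Omega+r\,d\Omega/dr$. For $r\ge R$ it is at rest, with known density $\rho_0$ and sound speed $c_0$. Inside, the density $\rho>0$ and sound speed $c$ are functions of the enthalpy $\bar h$, which obeys $d\bar h/dr=r\Omega^2$.

We call the vortex *admissible* at the sound frequency $\omega>0$ if:

(i) $\Omega$ is continuous, $\Omega(0)\neq0$, and $[0,R]$ splits at finitely many break points into closed intervals on which $\Omega$ is $C^3$;

(ii) the flow is subsonic, $r|\Omega|<c$;

(iii) no zero of $\Omega$ in $(0,R]$ is a break point, and $0<|\zeta|\le\omega$ at each zero. At the edge $r=R$ the inner value of $\zeta$ is meant.

An admissible vortex is *positive* if $\Omega>0$ for $r<R$. An example is the model of Ref. [3],

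$$\Omega=\Omega_0\quad(r\le r_0),\qquad \Omega=\frac{\Omega_0r_0^2}{R^2-r_0^2}\Big(\frac{R^2}{r^2}-1\Big)\quad(r_0\le r\le R).\tag{1}$$

In that experiment $|\zeta(R)|$ is at most several s$^{-1}$ and $\omega>10^6$ s$^{-1}$, so (iii) holds with a wide margin.

### B. Principle of measurements

As in the theory of Ref. [3], reflections from the wall and the transducers are left out. We drop the time factor $e^{-i\omega t}$, put $k=\omega/c_0$, and write $H_\nu$ for the Hankel function of the first kind.

The emitter is a finite complex measure $S$ with compact support in $r>R$, $|\theta|\le\theta_0<\pi/2$. This covers a flat transducer of any width and apodization, and a point source. In the disc occupied by the flow, the pressure it produces in still fluid is

$$\Psi_{rest}=\int H_0(k|\mathbf r-\mathbf r'|)\,dS(\mathbf r')=\sum_mA_mJ_{|m|}(kr)e^{im\theta},\qquad A_m=\int H_{|m|}(kr')e^{-im\theta'}dS.\tag{2}$$

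We assume only that this field is not identically zero. With the flow present, the pressure in $r>R$ is $\Psi=\Psi_{rest}+\Psi_{scat}$, where

$$\Psi_{scat}=\sum_mB_mH_{|m|}(kr)e^{im\theta}.\tag{3}$$

The receiver records the amplitude and phase of $\Psi$ on a segment, of any positive length, of a straight line that passes outside the flow.

## III. Theoretical background of the data analysis

### A. Sound scattering by a circular vortex

A mirror reflection replaces $(m,\Omega)$ by $(-m,-\Omega)$, so it is enough to treat $m=-n\le0$. Put $\sigma=\omega+n\Omega$. The perturbations $u,w,h$ of the radial velocity, azimuthal velocity and enthalpy satisfy

$$-i\sigma u-2\Omega w=-\frac{dh}{dr},\qquad -i\sigma w+\zeta u=\frac{inh}{r},\qquad -\frac{i\sigma h}{c^2}+\frac1{r\rho}\frac{d(r\rho u)}{dr}-\frac{inw}{r}=0.\tag{4}$$

We use the depth $z=\ln(R/r)$ and denote $d/dz$ by a prime. Let

$$b=r^2/c^2,\qquad q=\zeta/\rho,\qquad P=i\rho ru,\qquad W=-rw .$$

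Then $\zeta=2\Omega-\Omega'$ and $\rho'=-b\Omega^2\rho$. The second equation in (4) gives $nh=\sigma W-qP$. For $n\ne0$ the other two become

$$P'=-n\rho\Big(1-\frac{b\sigma^2}{n^2}\Big)W-\frac{b\zeta\sigma}{n}P,\qquad W'=-\frac n\rho\Big(1+\frac{b\zeta^2}{n^2}\Big)P+\frac{b\zeta\sigma}{n}W+\frac{q'}{\sigma}P.\tag{5}$$

A vorticity jump puts a delta function in $q'$. It multiplies the continuous function $P$, so no ambiguity arises.

We also need a form that contains no derivative of $\Omega$. It is provided by the usual Lagrangian variables,

$$\eta=\frac{P}{\rho\sigma},\qquad p=\rho(h+\Omega^2\eta)=\frac\sigma n\Big(\rho W-\frac\zeta\sigma P+\frac{n\Omega^2}{\sigma^2}P\Big).\tag{6}$$

Here $\eta/r$ is the radial displacement and $p$ is the pressure change following a particle. With $s=\omega/\sigma$, Eqs. (4) give, for $n=0$ as well,

$$\begin{gathered}\eta'=-\mathcal A\eta-\mathcal Bp,\qquad p'=-\mathcal C\eta+\mathcal Ap,\\ \mathcal A=1-s^2,\qquad \mathcal B=\frac1\rho\Big(\frac{n^2}{\sigma^2}-b\Big),\qquad \mathcal C=\rho\,[\sigma^2-\Omega^2(1+s)^2].\end{gathered}\tag{7}$$

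Both (5) and (7) have zero trace, so the determinant of two solutions is constant.

Take the solution that is regular on the axis. Outside the flow $p=\Psi$ and $\rho_0\omega^2\eta=r\,\partial\Psi/\partial r$. Continuity of $\eta$ and $p$ at $r=R$ gives $B_m=T_mA_m$, with

$$T_{-n}=-\frac{kR\dot J_n\,p-\rho_0\omega^2J_n\,\eta}{\Delta},\qquad \Delta=kR\dot H_n\,p-\rho_0\omega^2H_n\,\eta .\tag{8}$$

The Bessel functions and their derivatives (dots) are taken at $kR$, and $\eta,p$ at $z=0$.

At a critical layer, where $\sigma=0$, we use the causal rule $\omega\to\omega+i0$. We show below that this defines $T_m$ for all but finitely many $m$. For the exceptional orders, which have a degenerate critical layer or $\Delta=0$, we leave $B_m$ arbitrary. Results 1 and 2 hold for every choice.

### B. Partial waves of high order

Define

$$\beta=\sqrt{1-b\Omega^2},\qquad \mu=\frac{b\omega\Omega}{\beta},\qquad x(z)=\int_0^z\beta\,d\xi,\qquad \Phi=nx-\int_0^z\mu\,d\xi .$$

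We shall show that the regular solution can be normalized so that

$$\eta=\frac1\sigma\sqrt{\frac\beta\rho}\,e^{-\Phi}\,[1+\dots],\qquad p=\frac\sigma n\sqrt{\frac\rho\beta}\,e^{-\Phi}\Big[1-\frac{\beta\zeta}{\sigma}+\dots\Big],\tag{9}$$

in the following two senses.

(a) For a positive vortex the solution is holomorphic in $\mathrm{Re}\,n>0$. The omitted terms are $O(\ell)$, where $\ell=|n|^{-1}\ln(1+|n|)$, uniformly in $z\ge0$ and $\mathrm{Re}\,n\ge1$.

(b) For any admissible vortex and each fixed $z$, the omitted terms are $O(n^{-1/2})$ as $n\to+\infty$.

Substitute $P=(\rho\beta)^{1/2}e^{-\Phi}(v_++v_-)$ and $W=(\rho\beta)^{-1/2}e^{-\Phi}(v_+-v_-)$ into (5). With $\gamma=b\zeta\Omega+(\rho\beta)'/(2\rho\beta)$ one obtains

$$v_+'=-(\gamma+\mu)v_-+(\mathcal Rv)_+,\qquad v_-'=2\Phi'v_--(\gamma-\mu)v_++(\mathcal Rv)_- .$$

The matrix $\mathcal R$ obeys $|\mathcal R|\le C(b/|n|+|q'/\sigma|)$. The functions $\gamma$ and $\mu$ are $O(e^{-2z})$ and have bounded variation. We solve this system in the form

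$$\begin{aligned}v_+(z)&=1+\int_z^\infty[(\gamma+\mu)v_--(\mathcal Rv)_+]\,d\xi,\\ v_-(z)&=\int_z^\infty e^{2\Phi(z)-2\Phi(\xi)}[(\gamma-\mu)v_+-(\mathcal Rv)_-]\,d\xi ,\end{aligned}\tag{10}$$

with integration over $\xi>z$. The exponential is bounded for $\mathrm{Re}\,n\ge0$. The $j$th iterate is therefore at most $M^j/j!$, where $M=C\int(|\gamma|+|\mu|+|\mathcal R|)\,d\xi$, and $|v|\le e^M$. The resulting solution decays like $r^n$ at the axis. Any independent solution is unbounded there, because the determinant is constant. Thus (10) gives the regular solution.

For a positive vortex, $\Omega$ lies between two positive multiples of $\min(z,1)$. For $\mathrm{Re}\,n\ge0$ we then have

$$\frac{\omega+|n|\Omega}{\sqrt2}\le|\sigma|\le\omega+|n|\Omega,\qquad |s|\le1,\qquad \min(z,1)\,|s|\le\frac C{|n|}.\tag{11}$$

Since $q'$ is bounded near $z=0$ and has finite total mass, $\int|\mathcal R|\,d\xi=O(\ell)$. Hence $v$ is bounded and holomorphic in $n$, and $v_+$ has uniformly bounded variation in $z$. One integration by parts of the factor $e^{-2nx(\xi)}$ shows that the term $(\gamma-\mu)v_+$ contributes $O(1/n)$ to $v_-$. Therefore $v_-=O(\ell)$, and then $v_+=1+O(\ell)$. Since $n\Omega^2/\sigma^2=O(1/n)$, Eq. (6) gives (a).

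For a general admissible vortex and large real $n$, the critical layers are simple and lie within $O(1/n)$ of zeros of $\Omega$. Put

$$Q(z)=-\int_z^\infty\frac{dq}{\sigma+i0}.$$

Near a zero of $\Omega$ we can write $dq=\varphi(\Omega)\,d\Omega$ with $\varphi$ Lipschitz, extending $\varphi$ past the edge if necessary. Subtracting $\varphi(-\omega/n)$ from $\varphi$ splits $nQ$ into a logarithm and a bounded term. Away from the zeros, $|\sigma|/n$ is bounded below. Hence

$$|nQ|\le Ce^{-z}\big(1+\big|\ln|\Omega+\omega/n|\big|\big).\tag{12}$$

So $nQ$ is bounded in $L^1$ and in $L^2$, and $Q=O(\ell)$ at each fixed $z$.

Now use $W-QP$ in place of $W$. The term $q'/\sigma$ disappears. We again obtain (10), with $\gamma$ replaced by $\gamma+\rho\beta^2nQ$ and with

$$|\mathcal R|\le C(b/n+|Q|+n|Q|^2),\qquad \int|\mathcal R|\,d\xi=O(1/n).$$

These coefficients are the $L^1$ limits of those for $\mathrm{Im}\,\omega>0$, so the iteration gives the causal solution. The Cauchy–Schwarz inequality in (10) gives $v_-=O(n^{-1/2})$, and then $v_+=1+O(n^{-1/2})$. This proves (b).

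Let $a=-\zeta(R)/\omega$, so that $0<|a|\le1$. At $z=0$, Eq. (9) gives $np/(\rho_0\omega^2\eta)\to1+a$. Also $kR\dot J_n/J_n\sim n$ and $kR\dot H_n/H_n\sim-n$. Thus $\Delta\ne0$ for large $n$, and with the mirror reflection

$$T_{-n}\frac{H_n(kR)}{J_n(kR)}\to\frac a{2+a},\qquad T_{n}\frac{H_n(kR)}{J_n(kR)}\to\frac{-a}{2-a}.\tag{13}$$

The numbers $A_mJ_{|m|}(kR)$ decay exponentially, because the emitter lies outside the flow, and $|H_n(kr)|$ decreases with $r$. The series (3) therefore converges in $r\ge R$.

### C. Comparison of two vortices

Consider two positive vortices with the same edge and the same enthalpy there. We write $\delta X=X_1-X_2$ at equal $z$, use $t=x_1(z)+x_2(z)$ as a depth coordinate, and define

$$D(n)=(\eta_2p_1-\eta_1p_2)\big|_{z=0},\qquad \|f\|^2=\int_0^{t_*}|f(t)|^2e^{-2\lambda t}dt .$$

By (9), $nD(n)$ is bounded in $\mathrm{Re}\,n\ge1$. The aim of this subsection is the following statement.

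*There is a function $F$ such that, for every sufficiently large $\lambda$, for $\mathrm{Re}\,n\geq\lambda$, and for all $0<t_*\le\infty$,*

$$D(n)=\int_0^\infty e^{-nt}F(t)\,dt,\qquad \|\Omega_1-\Omega_2\|\le C\|F\|<\infty .\tag{14}$$

Differentiating $\eta_1p_2-p_1\eta_2$ with the help of (7) gives

$$D=\int_0^\infty[\delta\mathcal C\,\eta_1\eta_2-\delta\mathcal B\,p_1p_2-\delta\mathcal A\,(\eta_1p_2+p_1\eta_2)]\,dz.\tag{15}$$

Introduce

$$\Sigma=\frac{\sigma_1^2-\sigma_2^2}{\sigma_1\sigma_2}=\delta\Omega\Big(\frac{1-s_1}{\Omega_1}+\frac{1-s_2}{\Omega_2}\Big).$$

The three differences are then exactly

$$\begin{aligned}\delta\mathcal A&=s_1s_2\Sigma,\\ \delta\mathcal B&=-\frac{n^2\Sigma}{\rho_1\sigma_1\sigma_2}+\frac{n^2}{\sigma_2^2}\,\delta(1/\rho)-\delta(b/\rho),\\ \delta\mathcal C&=\rho_1\sigma_1\sigma_2\Sigma+\sigma_2^2\,\delta\rho-\delta[\rho\Omega^2(1+s)^2].\end{aligned}\tag{16}$$

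With $\chi=(\rho_1\beta_1\beta_2/\rho_2)^{1/2}$, define

$$f=\frac{\chi+\chi^{-1}}{\beta_1+\beta_2}\;e^{\int_0^z(\mu_1+\mu_2)d\xi}\;\frac{\Omega_1^2-\Omega_2^2}{\Omega_1\Omega_2},\qquad g=\frac{\delta\bar h}{\Omega_1}.$$

Both functions are bounded, and $|f|$ is comparable with $|\delta\Omega|/\Omega_1$. From $\delta\bar h=-\int_0^zr^2(\Omega_1^2-\Omega_2^2)\,d\xi$ we get $|g(t)|\le C\int_0^t|f|$. Therefore

$$|\delta\Omega|\le C|f|,\qquad \|g\|\le C\lambda^{-1}\|f\|.\tag{17}$$

We now insert (9) and (16) into (15) and omit the common factor $e^{-\Phi_1-\Phi_2}$. By (11), $-\beta_j\zeta_j/\sigma_j=a_js_j+O(1/n)$, where $0<a_j\le1$. There are three kinds of terms.

1. The terms of $\delta\mathcal B$ and $\delta\mathcal C$ that contain $\Sigma$ give
$$\Sigma\,[\chi+\chi^{-1}(1+a_1s_1)(1+a_2s_2)+O(\ell)].$$

2. The term with $\delta\mathcal A$ gives $f\cdot O(1/n)$. Since $\delta(\Omega s)=s_1s_2\,\delta\Omega$ and $\Omega/\sigma=O(1/n)$, the last term of $\delta\mathcal C$ gives $f\cdot O(n^{-2})+g\cdot O(n^{-2})$.

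3. The differences $\delta\rho$, $\delta(1/\rho)$ and $\delta(b/\rho)$ are bounded multiples of $\Omega_1g$. Up to $O(\ell)$, their coefficients depend on $n$ only through the bounded factors $\sigma_i/\sigma_j$, $\sigma_j/n$ and $1+a_js_j$. Each factor is a function of $z$ plus $O(s_1)$, and $\Omega_1s_1=O(1/n)$. These terms therefore give $g$ times a bounded function of $z$, plus $g\cdot O(\ell)$.

Changing the variable to $t$, we find

$$D(n)=\int_0^\infty e^{-nt}\big\{f\,[\Theta+E_1(t,n)]+g\,[G(t)+E_2(t,n)]\big\}\,dt.\tag{18}$$

Here $G$ is bounded, $E_1$ and $E_2$ are holomorphic in $n$ and $O(\ell)$ uniformly in $t$, and

$$\Theta=\frac{\Omega_2(1-s_1)+\Omega_1(1-s_2)}{\Omega_1+\Omega_2}\cdot\frac{\chi^2+(1+a_1s_1)(1+a_2s_2)}{\chi^2+1}.$$

The factor $\Theta$ is not close to $1$ in the layer $z\lesssim1/|n|$, which is the layer that dominates (18) at large real $n$. It cannot be treated as a small correction.

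It is, however, a polynomial in $s_1,s_2$ with constant term $1$. By (11), its other coefficients can be replaced by their values at $z=0$ with an error $O(1/n)$. Since $\Omega_j=\omega a_jt/2+O(t^2)$ near the edge, $s_j$ can be replaced by

$$\hat s_j=(1+a_jnt/2)^{-1}$$

with the same error, uniformly in $t$. We absorb these errors in $E_1$. Using $1-\hat s_j=a_j\hat s_j\,nt/2$, the new $\Theta$ satisfies

$$2\Big(\frac1{a_1}+\frac1{a_2}\Big)\Theta=\frac{nt}2(\hat s_1+\hat s_2)(2+a_1\hat s_1+a_2\hat s_2+a_1a_2\hat s_1\hat s_2).$$

The same relation removes $nt$ from each term on the right, which becomes

$$\sum_j\frac{2(1-\hat s_j)}{a_j}+(\hat s_1+\hat s_2)(2-\hat s_1-\hat s_2)+a_1\hat s_1^2(1-\hat s_2)+a_2\hat s_2^2(1-\hat s_1).$$

Collecting terms,

$$2\Big(\frac1{a_1}+\frac1{a_2}\Big)(1-\Theta)=\sum_{j=1,2}(1-a_j)\Big(\frac{2\hat s_j}{a_j}+\hat s_j^2\Big)+\hat s_1\hat s_2(2+a_1\hat s_1+a_2\hat s_2).\tag{19}$$

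By condition (iii), every coefficient on the right of (19) is non-negative. Moreover $\Theta=0$ at $nt=0$, where $\hat s_j=1$. So $1-\Theta$ is a convex combination of non-empty products of the $\hat s_j$. As a function of $nt$, each $\hat s_j$ is the Laplace transform of an exponential probability density with mean $a_j/2$. Consequently

$$1-\Theta=\int_0^\infty e^{-nty}\varpi(y)\,dy$$

for a probability density $\varpi$. It follows that $\int e^{-nt}f\,\Theta\,dt$ is the Laplace transform of $f-\mathcal Kf$, where

$$(\mathcal Kf)(t)=\int_0^\infty f\Big(\frac t{1+y}\Big)\frac{\varpi(y)\,dy}{1+y}.$$

The weight $e^{-2\lambda t}$ is decreasing, so Minkowski's inequality gives, for every $\lambda>0$ and every $t_*$,

$$\|\mathcal Kf\|\le\kappa\|f\|,\qquad \kappa=\int_0^\infty\frac{\varpi(y)\,dy}{\sqrt{1+y}}<1.\tag{20}$$

It remains to estimate the errors. Because $\ell$ is square integrable on vertical lines, the Paley–Wiener theorem gives $E_i(t,n)=\int_0^\infty e^{-ny}e_i(t,y)\,dy$. By Plancherel's formula,

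$$d(\lambda)=\max_i\,\sup_t\int_0^\infty|e_i(t,y)|^2e^{-2(\lambda-1)y}dy\to0\qquad(\lambda\to\infty).$$

The term $fE_1$ in (18) contributes the Laplace transform of

$$(\mathcal E_1f)(\tau)=\int_0^\tau f(t)\,e_1(t,\tau-t)\,dt,$$

and likewise for $gE_2$. The Cauchy–Schwarz inequality gives

$$|\mathcal E_1f(\tau)|^2e^{-2\lambda\tau}\le\frac12\int_0^\tau|f(t)|^2e^{-2\lambda t}\,|e_1(t,\tau-t)|^2e^{-2(\lambda-1)(\tau-t)}dt .$$

Integration over $\tau<t_*$ shows that the operators $\mathcal E_i$ have norm at most $\sqrt{d(\lambda)/2}$.

Thus $D$ is the Laplace transform of

$$F=f-\mathcal Kf+Gg+\mathcal E_1f+\mathcal E_2g .$$

By (17) and (20), $\|F\|\ge\frac12(1-\kappa)\|f\|$ once $\lambda$ is large, independently of $t_*$. This proves (14). Only the region $z\ge0$ was used, so the fluid outside it need not be at rest.

### D. Partial waves carried by a finite width beam

A beam gives access to $T_m$ only if $A_m\ne0$. We show that every beam excites enough orders of both signs:

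$$\sum_{n\ge1,\ A_{-n}\ne0}\frac1n=\sum_{n\ge1,\ A_{n}\ne0}\frac1n=\infty.\tag{21}$$

The function $A(\nu)=\int H_\nu(kr')e^{i\nu\theta'}dS$ is entire, with $A(n)=A_{-n}$ and $A(-n)=(-1)^nA_n$. The Sommerfeld integral [17] can be written as

$$e^{i\pi\nu/2}H_\nu(X)=\frac1{\pi i}\int e^{iX\cosh\xi-\nu\xi}\,d\xi ,$$

along the path $-\infty-i\alpha\to-i\alpha\to i\alpha\to\infty+i\alpha$, for any small $\alpha>0$. On the horizontal parts the first factor has modulus $\exp(-X\sin\alpha\,\sinh|\mathrm{Re}\,\xi|)$. For $\mathrm{Re}\,\nu\ge0$ the integral is therefore at most $C^{1+\mathrm{Re}\,\nu}\,\Gamma(1+\mathrm{Re}\,\nu)\,e^{\alpha|\mathrm{Im}\,\nu|}$. We also have [17]

$$|\Gamma(1+\nu)|\ge\Gamma(1+\mathrm{Re}\,\nu)\,e^{-\pi|\mathrm{Im}\,\nu|/2}.$$

Hence $\psi(\nu)=e^{i\pi\nu/2}A(\nu)/\Gamma(1+\nu)$ satisfies

$$|\psi(\nu)|\le C^{1+\mathrm{Re}\,\nu}e^{\tau|\mathrm{Im}\,\nu|},\qquad \tau=\frac\pi2+\theta_0+\alpha<\pi .$$

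By Carlson's theorem [18], a holomorphic function with this bound in the right half-plane is zero if it vanishes at all positive integers.

Suppose that the first sum in (21) were finite. The product $\prod(n-\nu)/(n+\nu)$ over its indices would converge and have modulus at most $1$ in the half-plane. Multiplied by $\psi$, it would vanish at all positive integers. Then $A\equiv0$ and $\Psi_{rest}\equiv0$ in the disc, contrary to our assumption. The second sum is treated by reflection.

For noisy data a quantitative bound is needed. Take a uniform flat emitter, perpendicular to the axis $\theta=0$, with ends at $(r_e,\pm\theta_0)$ and $S$ equal to arc length. Let $y$ be the coordinate along it. The functions $U_n=H_n(kr)e^{in\theta}$ obey $2i\,\partial_yU_n=-k(U_{n+1}+U_{n-1})$. Integration along the emitter gives

$$A(n+1)+A(n-1)=\frac4kH_n(kr_e)\sin n\theta_0 .$$

At least one of $|\sin n\theta_0|$ and $|\sin(n+1)\theta_0|$ is as large as $\frac12\sin\theta_0$. For fixed $X$, $|H_n(X)|$ is comparable with $(n-1)!\,(2/X)^n$. So for each $j\ge1$ there is an integer $n_j$ with

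$$4j-2\le n_j\le4j+1,\qquad |A_{-n_j}|\ge C^{-j}\,n_j!\,.\tag{22}$$

## IV. Results

### A. Determination of the flow from a single beam

**Result 1.** *If two admissible vortices, insonified by the same beam at one frequency, give the same signal on the receiver, then $R_1=R_2$ and $\Omega_1\equiv\Omega_2$.*

*From the receiver to the partial waves.* The difference $\Psi_1-\Psi_2$ is a radiating solution of the Helmholtz equation outside both flows. It is analytic along the line of the receiver, so it vanishes on the whole line. Restrict it to the half-plane that does not contain the flows, and extend it by odd reflection. The extension is a radiating solution in the entire plane and is therefore zero. By analyticity $\Psi_1=\Psi_2$ outside both flows, and all the $B_m$ agree.

By (21), the two vortices then have the same $T_m$ on a set of negative orders and on a set of positive orders, each with $\sum1/|m|=\infty$. We discard the finitely many exceptional orders and call the rest the *common orders*.

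*The edge.* Since $J_n(kR)/H_n(kR)\sim i\pi(kR/2)^{2n}/[n!\,(n-1)!]$, the non-zero limit (13) along the common orders gives $R_1=R_2$. It then gives $a_1=a_2$. So both profiles leave the edge with the same slope, and by (8) their regular solutions are proportional at the edge for every common order.

*From one circle of rest to the next.* Suppose that the profiles agree for $z\le z_0$, where $z_0$ is a zero of both, and that they have the same slope at $z_0$. This has just been shown for $z_0=0$. The equations agree for $z\le z_0$, so the regular solutions of common order are also proportional at $z_0$.

Move the origin of $z$ to $z_0$. After a mirror reflection if necessary, the slope is positive. Let $z_1\le\infty$ be the next zero of either profile, and fix $0<Z<z_1$.

Choose positive vortices $\tilde\Omega_j$ equal to $\Omega_j$ on $[0,Z]$. For instance, let the profile fall quickly beyond $Z$ to a small positive constant, so that it stays subsonic. The regular solutions for $\Omega_j$ and $\tilde\Omega_j$ solve the same system (7) on $[0,Z]$. Their determinant is constant there, and evaluating it at $Z$ by (9) shows that it is $O(e^{-2nx_j(Z)})$. At $z=0$, both $\eta_j$ and $\tilde\eta_j$ tend to a non-zero constant as $n\to+\infty$. Hence, at $z=0$,

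$$\frac{p_j}{\eta_j}-\frac{\tilde p_j}{\tilde\eta_j}=O(e^{-2nx_j(Z)}).$$

For common orders $m=-n$ we have $p_1/\eta_1=p_2/\eta_2$. Along these orders, the function $D$ of the pair $\tilde\Omega_1,\tilde\Omega_2$ therefore satisfies

$$D(n)=O(e^{-nt_*}),\qquad t_*=2\min_jx_j(Z).$$

The part $t>t_*$ of the integral in (14) obeys the same bound. Thus $\int_0^{t_*}e^{n(t_*-t)}F(t)\,dt$ is bounded along the common orders.

We now use the bounded moment theorem of Mikusiński and Ryll-Nardzewski [19]. It states that an integrable function $\varphi$ on $[1,X]$ vanishes almost everywhere if $\int_1^X\xi^n\varphi(\xi)\,d\xi$ is bounded on a set of positive integers with $\sum1/n=\infty$. With $\xi=e^{t_*-t}$, it gives $F=0$ for $t<t_*$.

By (14), $\Omega_1=\Omega_2$ up to the depth $Z_*\le Z$ at which $x_1+x_2=t_*$. On this range $x_1=x_2$, so $x_1(Z_*)=x_2(Z_*)=\min_jx_j(Z)$. Both $x_j$ are strictly increasing, and hence $Z_*=Z$.

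Since $Z<z_1$ was arbitrary, the profiles agree up to $z_1$. If $z_1$ is finite, it is a zero of both, with the same slope, and the step can be repeated. There are finitely many zeros, so we reach the axis. This proves Result 1.

In particular, the signal determines the structure function of the vorticity,

$$\int\zeta\,e^{-i\mathbf k_s\cdot\mathbf r}d^2r=2\pi k_s\int_0^Rr^2\Omega(r)J_1(k_sr)\,dr,\tag{23}$$

at every wave number. This includes wave numbers below the inverse beam width, where Ref. [3] relies on the model (1).

### B. Sensitivity to noise

Call a family of positive vortices with a given $R$ *uniform* if, in fixed units, there is one constant $K$ such that:

- $\Omega\ge(R-r)/K$, $\beta\ge1/K$ and $\rho\ge1/K$;
- the $C^2$ norm of $\Omega$ between break points is at most $K$;
- there are at most $K$ break points, all in $r\le R-1/K$.

The constants in statement (a) and in Sec. III C use only these bounds. In particular $\kappa$ stays away from $1$, since the $a_j$ stay away from $0$.

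In this subsection the receiver is an arbitrarily small open disc outside the flow, and the emitter is the uniform flat one of Eq. (22).

**Result 2.** *Let two vortices of a uniform family satisfy $|\Psi_1-\Psi_2|\le K$ in $r>R$ and $|\Psi_1-\Psi_2|\le\varepsilon<1/2$ on the receiver. Then, for every $r_*>0$,*

$$\max_{r\ge r_*}|\Omega_1-\Omega_2|\le C(r_*)\,|\ln\varepsilon|^{-1/3},\qquad \max_{r\ge0}|\Omega_1-\Omega_2|\le C\,|\ln\varepsilon|^{-1/(4\lambda+2)}.\tag{24}$$

*Apart from the stated dependence on $r_*$, the constants and $\lambda$ depend only on $K$, the fluid and the set-up.*

A solution of the Helmholtz equation that is bounded by $K$ in a connected open set, and by $\varepsilon$ on a disc in it, is bounded by $C\varepsilon^\vartheta$ on a given compact subset, for some $\vartheta>0$ [20]. Applied on the circle $r=2R$, this gives

$$|\delta B_{-n}\,H_n(2kR)|\le C\varepsilon^\vartheta .$$

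For a positive vortex and integer $n\ge1$, the pair $(\eta,p)$ is real and non-zero, while $\dot H_n/H_n$ is not real. So $\Delta\ne0$, and none of these orders is exceptional. Equation (8) and the Wronskian of $J_n$ and $H_n$ give

$$D(n)=\frac{i\pi}{2\rho_0\omega^2}\,\Delta_1\Delta_2\,\frac{\delta B_{-n}}{A_{-n}}.$$

By (9), $|\Delta_j|\le C^nn!$. With (22) the factorials cancel, leaving $|n_jD(n_j)|\le C^j\varepsilon^\vartheta$.

Put $\nu=n-1$ and $\nu_j=n_j-1$, so that $j\le\nu_j\le4j$, and let

$$\Pi(\nu)=\prod_{j=1}^N\frac{\nu-\nu_j}{\nu+\nu_j}.$$

Let $\Pi_j$ be this product without its $j$th factor. Then

$$|\Pi_j(\nu_j)|\ge\frac{(j-1)!\,(N-j)!}{(8N)^{N-1}}\ge C^{-N}.$$

The function $I(\nu)=\sum_jn_jD(n_j)\,\Pi_j(\nu)/\Pi_j(\nu_j)$ agrees with $nD$ at the $N$ nodes and is bounded by $C^N\varepsilon^\vartheta$ in $\mathrm{Re}\,\nu\ge0$. We may assume that $\varepsilon$ is small. Take $N$ to be the integer part of a small multiple of $|\ln\varepsilon|$, so that $|I|\le\varepsilon^{\vartheta/2}$. Since $nD$ is bounded, the maximum principle gives $|nD-I|\le C|\Pi|$.

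Take $\lambda\ge9$ and $\mathrm{Re}\,n=\lambda$. For $j\ge|\nu|$,

$$\Big|\frac{\nu-\nu_j}{\nu+\nu_j}\Big|^2=1-\frac{4\nu_j\,\mathrm{Re}\,\nu}{|\nu+\nu_j|^2}\le1-\frac{\mathrm{Re}\,\nu}{\nu_j}\le e^{-2/j}.$$

Hence $|\Pi|\le\min\{1,(|\nu|+1)/N\}$, and on this line

$$|D|\le\frac{\varepsilon^{\vartheta/2}}{|n|}+C\min\Big(\frac1{|n|},\frac1N\Big).$$

Plancherel's formula gives $\|F\|^2\le C/N$ with $t_*=\infty$. Since $t\le2z$, Eq. (14) yields

$$\int_0^R(\Omega_1-\Omega_2)^2\,r^{4\lambda-1}dr\le\frac C{|\ln\varepsilon|}.\tag{25}$$

Finally, $\delta\Omega$ is uniformly Lipschitz. If $|\delta\Omega|$ takes the value $V$ at some radius, it is at least $V/2$ on an adjacent interval of length $V/C$. The left side of (25) is then at least $V^{4\lambda+2}/C$, and at least $V^3/C(r_*)$ if that radius is $r_*$ or more. This proves (24). By (23), the second bound in (24) also controls the structure function on any bounded range of $k_s$.

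### C. Vortices that are nearly indistinguishable

**Result 3.** *Let the profile (1) be positive and admissible, with $\omega/\Omega_0$ not an integer, and fix any emitter. There is a uniform family that contains, for every small $\varepsilon$, two vortices equal to (1) outside the annulus $r_0/3<r<2r_0/3$, such that*

$$\sup_{r\ge R}|\Psi_1-\Psi_2|\le\varepsilon,\qquad \max|\Omega_1-\Omega_2|\ge C^{-1}|\ln\varepsilon|^{-2}.$$

*Exceptional orders, if any, are the same for the two vortices and are given the same $B_m$.*

Let $L=4N+3$. Choose smooth functions $\phi_1,\dots,\phi_L$ with disjoint supports in the annulus, with $\max|\phi_i|=L^{-2}$, uniformly bounded $C^2$ norms, and $\int r\phi_i\,dr=0$. For $\xi$ on the surface of the cube $[-1,1]^L$, modify the core by

$$\Omega^2=\Omega_0^2\Big(1+\sum_i\xi_i\phi_i\Big).$$

The enthalpy is unchanged on both sides of the annulus. For large $N$ these vortices form a uniform family, and $\omega-m\Omega\ne0$ in the core for every integer $m$.

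Normalize the regular solutions in $r<r_0/3$ to be real and independent of $\xi$. Their values $(\eta,p)$ at $r=2r_0/3$, for $|m|\le N$, define a continuous map from the surface of the cube to $\mathbb R^{4N+2}$. By the Borsuk–Ulam theorem, some pair $\pm\xi$ has the same image. For these two vortices, all partial waves with $|m|\le N$ coincide outside the core. Their profiles differ by at least $L^{-2}/C$, because some $|\xi_i|=1$.

The profile near the edge is fixed and $q'$ is uniformly bounded in the annulus. The bound (12), and hence the limits (13), are therefore uniform over the family. For large $N$ and $r\ge R$,

$$|\Psi_1-\Psi_2|\le C\sum_{|m|>N}|A_mJ_{|m|}(kR)|\le Ce^{-N/C}.$$

Taking $N$ proportional to $|\ln\varepsilon|$ proves Result 3.

## V. Conclusions

A finite beam and a short near field receiver lose no information about an admissible vortex. One exact record at one frequency fixes its radius, its sense of rotation and its entire profile, at any subsonic speed and any scattering strength. Thus the wide beam or flow model called for in Ref. [3] is not needed for uniqueness, and neither is the Born approximation. To our knowledge this is the first fixed frequency uniqueness theorem for a vortex in the linearized Euler equations, even with complete scattering data.

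The information can nevertheless be very weak. Results 2 and 3 show that the worst case error is logarithmic in the noise, and that surrounding the flow with receivers does not change this. We have not determined the best exponent. The constants have not been evaluated either. They should be expected to be very large at megahertz frequencies, since the proof uses strongly evanescent partial waves, so a flow model remains useful in practice as a way to control noise. Unsteady or non-axisymmetric flows, an unknown axis, and profiles with a degenerate zero are not covered.

## References

[1] R. H. Kraichnan, J. Acoust. Soc. Am. **25**, 1096 (1953).

[2] F. Lund and C. Rojas, Physica D **37**, 508 (1989).

[3] Sh. Seifer and V. Steinberg, *Flow induced ultrasound scattering: experimental studies*, Phys. Fluids **16**, 1587 (2004).

[4] P. Roux, J. de Rosny, M. Tanter, and M. Fink, Phys. Rev. Lett. **79**, 3170 (1997).

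[5] S. Manneville et al., Phys. Rev. E **63**, 036607 (2001).

[6] R. Berthet and C. Coste, Phys. Rev. E **67**, 036604 (2003).

[7] A. D. Agaltsov, Bull. Sci. Math. **139**, 937 (2015); A. D. Agaltsov and R. G. Novikov, J. Inverse Ill-Posed Probl. **24**, 333 (2016); B. Liu, arXiv:1806.05792.

[8] A. G. Ramm, Commun. Math. Phys. **207**, 231 (1999).

[9] T. Regge, Nuovo Cimento **14**, 951 (1959).

[10] T. Daudé and F. Nicoleau, arXiv:1502.02276.

[11] D. Gobin, arXiv:1703.04999.

[12] G. Uhlmann, Y. Yi, and J. Zhai, arXiv:2604.14636.

[13] B. Simon, Ann. of Math. **150**, 1029 (1999).

[14] G. Alessandrini, Appl. Anal. **27**, 153 (1988).

[15] T. Daudé, F. Macià, C. Meroño, and F. Nicoleau, arXiv:2402.06321.

[16] N. Mandache, Inverse Problems **17**, 1435 (2001).

[17] *NIST Digital Library of Mathematical Functions*, Secs. 5.6 and 10.9.

[18] R. P. Boas, *Entire Functions* (Academic Press, New York, 1954), Chap. 9.

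[19] J. Mikusiński and C. Ryll-Nardzewski, Studia Math. **13**, 51 (1953).

[20] G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella, Inverse Problems **25**, 123004 (2009).
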